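\documentclass[reqno,centertags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hd}{\dot H^{-\frac12,0}}
\newcommand{\Hi}{H^{-\frac12,0}}
\newcommand{\Zd}{\dot Z^{-\frac12}}
\newcommand{\Zi}{Z^{-\frac12}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof for KP-II in the critical space]{A direct proof of
well-posedness and scattering for the KP-II equation in the critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

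\begin{abstract}
Hadac, Herr and Koch proved that the KP-II equation is globally well-posed
and scatters for small data in $\Hd(\R^2)$, and that it is locally well-posed
for large data in $\Hd(\R^2)$ and $\Hi(\R^2)$. A short proof of these results
is given, with the same solution spaces and the same uniqueness class. The
Duhamel term is expanded directly into step functions, so that no spaces of
bounded $p$-variation, no duality theory and no interpolation theorem are
needed. One splitting of the product into three terms covers all frequency
interactions.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sect:intro}
\noindent
The Kadomtsev-Petviashvili-II (KP-II) equation
\begin{equation}\label{eq:kp}
\partial_x(\partial_tu+\partial_x^3u+u\partial_xu)+\partial_y^2u=0,
\qquad u(0,x,y)=u_0(x,y),\quad (x,y)\in\R^2,
\end{equation}
is a model for long waves which vary slowly in the transverse direction
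\cite{KP}. Its symmetries include translations, the scaling
$\lambda^2u(\lambda^3t,\lambda x,\lambda^2y)$ and the Galilean transformations
$u(t,x-cy-c^2t,y+2ct)$. Their action on the data preserves the norm of the
anisotropic Sobolev space $\Hd(\R^2)$, which is therefore critical.

Bourgain \cite{B} solved \eqref{eq:kp} globally in $L^2$. Takaoka \cite{T} and
Hadac \cite{H} extended the local theory to the whole subcritical range.
Hadac, Herr and Koch \cite{HHK} reached the critical space. Their theory is
used in recent work on the line soliton \cite{P} and on scattering for large
localized data \cite{C}. The purpose of this paper is to give a simpler proof
of their results, which we now state. Let $\dot B_\delta$ be the open ball of
radius $\delta$ about the origin of $\Hd(\R^2)$.

\begin{theorem}\label{thm:global}
There is $\delta>0$ such that every $u_0\in\dot B_\delta$ is the initial value
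of a solution
\[
u\in\Zd([0,\infty))\subset C([0,\infty);\Hd(\R^2))
\]
of \eqref{eq:kp}. For every $T>0$, any solution in $\Zi([0,T])$ with the same
initial value agrees with $u$ on $[0,T]$. The map
$F_+:\dot B_\delta\to\Zd([0,\infty))$, $u_0\mapsto u$, is analytic.
\end{theorem}

For large data put
\[
B_{\delta,R}=\{v_0+w_0\mid v_0\in\dot B_\delta,\ \|w_0\|_{L^2(\R^2)}<R\}.
\]
For fixed $\delta$, these open sets exhaust $\Hi(\R^2)$ as $R\to\infty$.

\begin{theorem}\label{thm:local}
There is $\delta>0$ such that the following holds for $R\ge\delta$ and
$T=\delta^6R^{-6}$.
\begin{enumerate}
\item Every $u_0\in B_{\delta,R}$ is the initial value of exactly one solution
$u\in\Zi([0,T])\subset C([0,T];\Hi(\R^2))$, and $u$ depends analytically on
$u_0$.
\item The same is true with $B_{\delta,R}\cap\Hd$, $\Hd$ and $\Zd$ in place of
$B_{\delta,R}$, $\Hi$ and $\Zi$.
\end{enumerate}
\end{theorem}

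\begin{remark}
The spaces $\Zd\subset\Zi$ are those of \cite{HHK}, see
Definition~\ref{def:z}. As in that paper, a solution is understood in the
sense of the integral equation \eqref{eq:int}. The reflection
$(t,x)\mapsto(-t,-x)$ gives the corresponding results, and a flow map $F_-$,
for negative times.
\end{remark}

Let $e^{tS}$ denote the linear flow.

\begin{corollary}\label{cor:scatter}
For small $\delta$ and $u_0\in\dot B_\delta$ the limits
$V_\pm(u_0)=\lim_{t\to\pm\infty}e^{-tS}F_\pm(u_0)(t)$ exist in $\Hd(\R^2)$.
The maps $V_\pm$ are analytic and have analytic local inverses
$W_\pm:\dot B_\delta\to\Hd(\R^2)$. All four maps preserve the $L^2$ norm of
real-valued data in $L^2(\R^2)\cap\dot B_\delta$.
\end{corollary}

In \cite{HHK} the Duhamel term is bounded in the atomic space $U^2$ by
duality. That argument needs the spaces $V^p$ of bounded $p$-variation, a
Stieltjes pairing, the theorem $(U^p)^*=V^{p'}$, embeddings between $U^p$,
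$V^q$ and Besov spaces, and a logarithmic interpolation theorem. As far as we
know, the later accounts \cite{KTV,K} take the same route, as does the
three-dimensional theory \cite{KL}. Here two observations replace these tools.

First, a curve $g$ in $L^2$ which starts at zero belongs to $U^2$ as soon as
\[
\|g(t)-g(s)\|_{L^2}^2\le(\theta(t)-\theta(s))^\eps\int_s^tf
\]
with $\theta$ bounded, continuous and nondecreasing and $f$ integrable. To see
this one samples $g$ when $\theta$ reaches a multiple of $2^{-n}$. For the
Duhamel integral of a product, the geometric mean of the linear and the
bilinear Strichartz estimate is a bound of exactly this form, with $\theta$
measuring the $L^4$ norm accumulated by one factor. The same sampling, with
$\theta$ linear, handles oscillating forcing terms.

Second, one splitting of the product into three terms serves for all frequency
interactions. In each term two of the three frequencies are summed by Schur's
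test, and the remaining one by orthogonality or by a support condition. The
estimates hold on $[0,\infty)$ from the start, and they also yield the large
data result.

The function spaces, the modulation threshold, the transfer of estimates to
atoms and the fixed point scheme are taken from \cite{HHK}. The spaces $U^p$
go back to \cite{PX,KT}, and the resonance identity and bilinear estimate to
\cite{B,H}. Our sampling argument is a variant of the dyadic subdivision in
the Christ-Kiselev lemma \cite{CK} and in the proof of $V^p\subset U^q$
\cite{KT,HHK}. Candy and Herr \cite{CH} built an iteration space for wave maps
from $U^2$ alone, with estimates which still use $V^2$ and duality. What we
believe to be new is the direct route through \eqref{eq:duh3} and
Proposition~\ref{prop:three}. It does not give the auxiliary estimate of
\cite{HHK} for factors in $V^2$, which the results above do not require. The
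only dispersive estimate quoted without proof is the $L^4$ Strichartz
inequality \eqref{eq:str}.

\subsection*{Organization of the paper}
Section~\ref{sect:spaces} contains the function spaces and the linear theory.
The bilinear estimates follow in Section~\ref{sect:bil}, and the results above
are deduced in Section~\ref{sect:main}.

\subsection*{Notation}
Functions are complex-valued. We write $\|\cdot\|$ for the norm of $L^2(\R^2)$,
while $\|\cdot\|_{L^p}$ refers to space-time $\R^3$. The Fourier variables of
$(t,x,y)$ are $(\tau,\xi,\eta)$. The spaces $\dot H^{s,0}$, $H^{s,0}$ and
$H^{1,1}$ are defined by the Fourier weights $|\xi|^s$, $\langle\xi\rangle^s$
and $\langle\xi\rangle\langle\eta\rangle$. The group $e^{tS}$ has the symbol
$e^{it\omega}$, where $\omega(\xi,\eta)=\xi^3-\eta^2/\xi$, and
$\tilde u(t)=e^{-tS}u(t)$ is called the \emph{profile} of $u$.

The letters $K,L,M,N,\Lambda$ denote elements of $2^{\Z}$, and
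\[
\gamma(K,L)=\min(K/L,L/K).
\]
By Schur's test the matrix $\gamma^c$ is bounded on $\ell^2$ for every $c>0$.
The sharp Fourier projections to $N\le|\xi|<2N$, $|\xi|<N$ and $|\xi|\ge N$
are $P_N$, $P_{<N}$ and $P_{\ge N}$, and $u_N=P_Nu$. Finally, $\Pi_n$ projects
to $\{2^{-n}\le|\xi|<2^n,\ |\eta|\le2^n\}$. We call $u$ \emph{band-limited} if
$u=\Pi_nu$ for some $n$.

\section{Function spaces and linear estimates}\label{sect:spaces}

\begin{definition}\label{def:u}
An \emph{atom} is a finite sum $\sum_j\one_{\Delta_j}(t)\phi_j$, where the
$\Delta_j$ are disjoint intervals $[a,b)$ with $-\infty<a<b\le\infty$, and
$\sum_j\|\phi_j\|^2\le1$. The space $U^2$ consists of the series
$\sum_k\lambda_ka_k$ of atoms $a_k$, normed by the infimum of
$\sum_k|\lambda_k|<\infty$ over all representations. We let $U$ be the space
of functions with profile in $U^2$, and $\|u\|_U=\|\tilde u\|_{U^2}$.
\end{definition}

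We use the following consequences of the definition.
\begin{itemize}
\item[(U1)] $U$ is a Banach space and $\sup_t\|u(t)\|\le\|u\|_U$. A step
function with countably many steps has $U^2$ norm at most the $\ell^2$ norm
of its steps.
\item[(U2)] Time translations, multiplication by $\one_{[a,b)}(t)$, and spatial
Fourier multipliers bounded by one are contractions on $U$.
\item[(U3)] If $u\in U$, then $\Pi_nu\to u$ in $U$, and $\tilde u(t)$ converges
as $t\to\infty$. If also $u(0)=0$, then $\one_{[0,T)}u\to0$ in $U$ as
$T\downarrow0$.
\end{itemize}
For (U3), note that the first two claims and
$\one_{[0,T)}(\tilde u-\tilde u(0))\to0$ are evident if $\tilde u$ is a finite
step function. They extend to $U$ by density.

Fix a Schwartz function $\rho$ on $\R$ such that
$\int\rho(t)e^{-it\tau}dt$ is even and nonnegative, equals one for
$|\tau|\le\frac12$, and is supported in $(-1,1)$. Put
$\rho_M=M\rho(M\cdot)$ and
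\[
A_Mu=e^{tS}(\rho_M*\tilde u),\qquad A_\infty u=u,\qquad Q_M=A_{2M}-A_M.
\]
For band-limited $u\in U$, the space-time Fourier transform of $A_Mu$ is
supported in $|\tau-\omega|\le M$.

\begin{definition}\label{def:z}
For $s\in\{-\frac12,0\}$ let $E^s$ be the Banach space of functions
$u:\R\to\dot H^{s,0}$ with
\[
\|u\|_{E^s}^2=\sum_NN^{2s}\|u_N\|_U^2<\infty,
\]
and let $\dot Z^s$ be its closed subspace of continuous functions. We write
$E=E^{-\frac12}$. Let $X$ be the space of $w\in\dot Z^0$ with
\[
\|w\|_X=\|w\|_{E^0}
+\Big(\sum_N\Big(\sum_MM\|Q_Mw_N\|_{L^2}\Big)^2\Big)^{\frac12}<\infty.
\]
On $E+X$ we use the equivalent norms
\[
\|u\|_T=\inf\{\|v\|_E+T^{\frac16}\|w\|_X\mid u=v+w\},\qquad0<T\le1.
\]
Its closed subspace of continuous functions is $\Zi=\Zd+X$. Spaces on a time
interval are defined by restriction.
\end{definition}

By dominated convergence, (U2) and (U3) hold in $E^s$, with the limit of the
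profile taken in $\dot H^{s,0}$. Likewise $\Pi_nw\to w$ in $X$. Hence
$\dot Z^s$ and $X$ are the closures of their intersections with
$C(\R;H^{1,1})\cap U$, which is how \cite{HHK} defines them. The smooth dyadic
projections used there give equivalent norms, by (U2).

For $(\xi,\eta)=(\xi_1+\xi_2,\eta_1+\eta_2)$, direct calculation gives the
resonance identity
\begin{equation}\label{eq:res}
\Omega:=\omega(\xi,\eta)-\omega(\xi_1,\eta_1)-\omega(\xi_2,\eta_2)
=\xi\xi_1\xi_2(3+\sigma^2),\qquad
\sigma:=\frac{\xi\eta_1-\xi_1\eta}{\xi\xi_1\xi_2}.
\end{equation}

\begin{prop}\label{prop:free}
For $\phi,\psi\in L^2(\R^2)$,
\begin{align}
\|e^{tS}\phi\|_{L^4}&\ls\|\phi\|,\label{eq:str}\\
\|e^{tS}P_K\phi\cdot e^{tS}P_L\psi\|_{L^2}
&\ls\gamma(K,L)^{\frac12}\|\phi\|\|\psi\|.\label{eq:free}
\end{align}
\end{prop}

\begin{proof}
Estimate \eqref{eq:str} is due to Saut \cite[Proposition 2.3]{S}. It implies
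\eqref{eq:free} for $K\sim L$. So let $K\le L/4$, and let $\phi=P_K\phi$ and
$\psi=P_L\psi$ be band-limited. Fix $(\xi,\eta)$ and consider the map
$(\xi_1,\eta_1)\mapsto(\Omega,\sigma)$ on the set where $K\le|\xi_1|<2K$ and
$L\le|\xi_2|<2L$. It is injective, because $(\Omega,\sigma)$ determines
$\xi_1\xi_2$, hence $\xi_1$, hence $\eta_1$. Passing through the variables
$(\xi_1,\sigma)$, we find that its Jacobian has modulus
\[
D=\frac{|\xi_2^2-\xi_1^2|}{|\xi_1\xi_2|}(3+\sigma^2)\gs\frac LK(3+\sigma^2).
\]
With $h=\hat\phi(\xi_1,\eta_1)\hat\psi(\xi_2,\eta_2)$, the spatial Fourier
transform of the product at $(\xi,\eta)$ is a constant times
$e^{it\omega}\iint e^{-it\Omega}hD^{-1}d\sigma\,d\Omega$. By Plancherel in $t$
and Cauchy-Schwarz in $\sigma$, its squared $L^2_t$ norm is a constant times
\[
\int\Big|\int hD^{-1}d\sigma\Big|^2d\Omega
\ls\frac KL\iint|h|^2D^{-1}d\sigma\,d\Omega
=\frac KL\iint|h|^2d\xi_1d\eta_1.
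\]
Integration in $(\xi,\eta)$ gives \eqref{eq:free}.
\end{proof}

\begin{corollary}\label{cor:atoms}
Let $u,v\in U$ be band-limited. Uniformly in the choice of
$M,M_N,M_N'\in2^{\Z}\cup\{\infty\}$,
\begin{align}
\|u-A_Mu\|_{L^2}&\ls M^{-\frac12}\|u\|_U,\label{eq:mod}\\
\|A_Mu\|_{L^4}&\ls\|u\|_U,\label{eq:l4}\\
\Big(\sum_N\|P_N(A_{M_N}u_K\cdot A_{M_N'}v_L)\|_{L^2}^2\Big)^{\frac12}
&\ls\gamma(K,L)^{\frac12}\|u_K\|_U\|v_L\|_U.\label{eq:bil}
\end{align}
\end{corollary}

\begin{proof}
By (U2) the atoms in a decomposition can be taken with the same frequency
restrictions as the function. The series then converges uniformly in
$L^2(\R^2)\cap L^\infty(\R^2)$. So it suffices to consider atoms
$\tilde u=\sum_j\one_{\Delta_j}\phi_j$ and
$\tilde v=\sum_k\one_{\Delta_k'}\psi_k$, localized to the frequencies $K$ and
$L$ in the case of \eqref{eq:bil}. We have
\[
\int\|\tilde u(t)-\tilde u(t-h)\|^2dt
\le2\sum_j\|\phi_j\|^2\int|\one_{\Delta_j}(t)-\one_{\Delta_j}(t-h)|\,dt\le4|h|.
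\]
Minkowski's inequality and $\int|\rho_M(h)||h|^{1/2}dh\ls M^{-1/2}$ give
\eqref{eq:mod}. Next, $A_Mu=\sum_j\alpha_j(t)e^{tS}\phi_j$ with
$\sum_j|\alpha_j(t)|\le\int|\rho|$. Hence, pointwise,
\[
|A_Mu|^4\ls\sum_j|e^{tS}\phi_j|^4,\qquad
|P_N(A_{M_N}u\cdot A_{M_N'}v)|^2
\ls\sum_{j,k}|P_N(e^{tS}\phi_j\cdot e^{tS}\psi_k)|^2.
\]
Integrate, sum the second inequality over $N$ by orthogonality, and apply
Proposition~\ref{prop:free}.
\end{proof}

If $M_N$ and $M_N'$ do not depend on $N$, the left side of \eqref{eq:bil} is
simply the $L^2$ norm of the product. We now come to the sampling argument.
Functions on $[0,\infty)$ are extended by zero to negative times.

\begin{prop}\label{prop:sample}
Let $\theta$ be continuous and nondecreasing on $[0,\infty)$ with
$\theta(0)=0$, let $0\le f\in L^1(0,\infty)$, and let $\eps>0$. Assume that
$g:[0,\infty)\to L^2(\R^2)$ satisfies
\begin{equation}\label{eq:incr}
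\|g(t)-g(s)\|^2\le(\theta(t)-\theta(s))^\eps\int_s^tf,\qquad0\le s\le t.
\end{equation}
For each integer $k$ in the range of $\theta$, let $t_k$ be the first time at
which $\theta=k$. Then
\begin{equation}\label{eq:sample}
\|g\|_{U^2}^2\ls_\eps\sum_k\|g(t_k)\|^2+\int_0^\infty f.
\end{equation}
In particular, if $g(0)=0$ and $\theta$ is bounded, then
\begin{equation}\label{eq:sample2}
\|g\|_{U^2}^2\ls_\eps(\sup\theta)^\eps\int_0^\infty f.
\end{equation}
\end{prop}

\begin{proof}
For $n\ge0$ the nonempty sets $\{k2^{-n}\le\theta<(k+1)2^{-n}\}$ partition
$[0,\infty)$ into intervals $\Delta=[a,b)$. Let $g_n$ be the step function
equal to $g(a)$ on each of them. By \eqref{eq:incr},
\[
\|g(t)-g_n(t)\|^2\le2^{-n\eps}\int_\Delta f,\qquad t\in\Delta,
\]
so $g_n\to g$ uniformly. In each $\Delta$ the difference $g_{n+1}-g_n$ has at
most one nonzero step, and its value is $g(t)-g_n(t)$ for some $t\in\Delta$.
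Thus (U1) gives
\[
\|g_{n+1}-g_n\|_{U^2}^2\le2^{-n\eps}\int_0^\infty f,\qquad
\|g_0\|_{U^2}^2\le\sum_k\|g(t_k)\|^2,
\]
and the telescoping series proves \eqref{eq:sample}. For \eqref{eq:sample2},
rescale $\theta$ and $f$ so that $\theta\le\frac12$. Then $t_0=0$ is the only
sampling point.
\end{proof}

Define $JF(t)=\int_0^te^{(t-t')S}F(t')\,dt'$ for $t\ge0$, and $JF(t)=0$ for
$t<0$.

\begin{corollary}\label{cor:duhamel}
Let $F\in L^2(\R^3)$. Then
\begin{align}
\|J(\one_{[0,T)}F)\|_U&\ls T^{\frac12}\|F\|_{L^2},\label{eq:duh1}\\
\|JF\|_U&\ls M^{-\frac12}\|F\|_{L^2}
\quad\text{if $\hat F=0$ for $|\tau-\omega|<M$}.\label{eq:duh2}
\end{align}
Moreover, for band-limited $v\in U$ and $M\le\infty$,
\begin{equation}\label{eq:duh3}
\|JP_N(F\cdot A_Mv_L)\|_U\ls\gamma(L,N)^{\frac14}\|F\|_{L^2}\|v_L\|_U.
\end{equation}
\end{corollary}

\begin{proof}
Estimate \eqref{eq:duh1} follows from Cauchy-Schwarz and \eqref{eq:sample2},
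with $\theta(t)=\min(t,T)$, $\eps=1$ and $f(t)=\|F(t)\|^2$.

In \eqref{eq:duh2} the temporal Fourier transform of $\tilde F$ vanishes on
$(-M,M)$. Hence $\tilde F=\partial_th$ with
$\|h\|_{L^2}\le M^{-1}\|F\|_{L^2}$, and the profile of $JF$ is $h-h(0)$ for
$t\ge0$. The function $h$ satisfies \eqref{eq:incr} with $\theta(t)=Mt$,
$\eps=1$ and $f(t)=M^{-1}\|F(t)\|^2$. The fundamental theorem of calculus on
intervals of length $M^{-1}$ gives
\[
\sum_{k\ge0}\|h(k/M)\|^2\ls M\|h\|_{L^2}^2+M^{-1}\|\partial_th\|_{L^2}^2
\ls M^{-1}\|F\|_{L^2}^2.
\]
So \eqref{eq:sample} implies \eqref{eq:duh2}.

For \eqref{eq:duh3} let $\|v_L\|_U=1$. Write $p=A_Mv_L$, which is a bounded
function, and let $g$ be the profile of $JP_N(Fp)$. Put
\[
\theta(t)=\int_0^t\!\!\int_{\R^2}|p|^4,
\]
so that $\theta\ls1$ by \eqref{eq:l4}. Let $\phi$ be band-limited with
$\|\phi\|=1$, and let $z=\one_{[0,\infty)}e^{tS}P_N\phi$, so that
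$\|z\|_U\le1$. For $0\le s\le t$ and $\Sigma=[s,t]\times\R^2$,
\[
|\langle g(t)-g(s),\phi\rangle|^2=\Big|\int_\Sigma Fp\bar z\Big|^2
\le\|F\|_{L^2(\Sigma)}^2\|pz\|_{L^2(\Sigma)}^2.
\]
We bound one copy of $\|pz\|_{L^2(\Sigma)}$ by \eqref{eq:bil}, and the other by
H\"older's inequality and \eqref{eq:l4}:
\[
\|pz\|_{L^2(\Sigma)}^2\le\|pz\|_{L^2}\|p\|_{L^4(\Sigma)}\|z\|_{L^4}
\ls\gamma(L,N)^{\frac12}(\theta(t)-\theta(s))^{\frac14}.
\]
Taking the supremum over $\phi$, we obtain \eqref{eq:incr} with $\eps=\frac14$
and $f(t)=C\gamma(L,N)^{1/2}\|F(t)\|^2$. Now apply \eqref{eq:sample2}.
\end{proof}

Finally, we place the free solutions in our spaces. Fix a smooth real function
$\beta$ with $\beta=0$ for $t\le-1$ and $\beta=1$ for $t\ge0$, and put
$\cL\phi=\beta(t)e^{tS}\phi$. Then
\begin{equation}\label{eq:lin}
\|\cL\phi\|_{E^s}\ls\|\phi\|_{\dot H^{s,0}},\qquad\|\cL\phi\|_X\ls\|\phi\|.
\end{equation}
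Indeed, $\cL P_N\phi$ is the Duhamel integral of $\beta'e^{tS}P_N\phi$ starting
at time $-1$, so the first bound follows from \eqref{eq:duh1} and (U2). The
second follows from the first and
$M\|Q_M\cL P_N\phi\|_{L^2}\ls\min(M^{1/2},M^{-1})\|P_N\phi\|$, which holds
because $\beta'$ is a Schwartz function.

\section{Bilinear estimates}\label{sect:bil}
\noindent
For $0<T\le\infty$ we study
\begin{equation}\label{eq:I}
I_T(u,v)=\partial_xJ(\one_{[0,T)}uv).
\end{equation}
Until Remark~\ref{rem:ext} all factors are band-limited. Their dyadic
decompositions are then finite, and $I_T(u,v)$ is continuous with values in
$\Hd\cap L^2$. We abbreviate
\[
[F]_N=N^{\frac12}\|JP_NF\|_U,\qquad\text{so that}\qquad
\|\partial_xJF\|_E^2\ls\sum_N[F]_N^2.
\]

\subsection{The homogeneous estimate}
Let $a_K=K^{-1/2}\|u_K\|_U$ and $b_L=L^{-1/2}\|v_L\|_U$. Given $K$, $L$ and the
output frequency $N$, put $M=KLN$ and write $u_Kv_L=F^1+F^2+F^3$, where
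\[
F^1=(u_K-A_Mu_K)\,v_L,\quad F^2=A_Mu_K\,(v_L-A_Mv_L),\quad
F^3=A_Mu_K\,A_Mv_L.
\]
Each $F^j$ depends on $K$, $L$ and $N$.

\begin{prop}\label{prop:three}
For any set $\mathcal K$ of dyadic numbers,
\begin{align}
\Big[\sum_{K\in\mathcal K}F^1\Big]_N
&\ls\gamma(L,N)^{\frac14}\|a\|_{\ell^2}\,b_L,\label{eq:f1}\\
[F^2]_N&\ls\gamma(K,N)^{\frac14}a_Kb_L,\label{eq:f2}\\
\Big(\sum_N[F^3]_N^2\Big)^{\frac12}
&\ls\gamma(K,L)^{\frac12}a_Kb_L.\label{eq:f3}
\end{align}
\end{prop}

\begin{proof}
By orthogonality in $K$ and \eqref{eq:mod},
\[
\Big\|\sum_{K\in\mathcal K}(u_K-A_{KLN}u_K)\Big\|_{L^2}
\ls(LN)^{-\frac12}\|a\|_{\ell^2},\qquad
\|v_L-A_Mv_L\|_{L^2}\ls(KN)^{-\frac12}b_L.
\]
Using these two functions as $F$ in \eqref{eq:duh3} gives \eqref{eq:f1} and
\eqref{eq:f2}.

Both factors of $F^3$ have Fourier support in $|\tau-\omega|\le M$, and
\eqref{eq:res} shows that $|\Omega|\ge3M$ for their contribution to $P_NF^3$.
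Hence $P_NF^3$ has Fourier support in $|\tau-\omega|\ge M$. By
\eqref{eq:duh2} we get $[F^3]_N\ls(KL)^{-1/2}\|P_NF^3\|_{L^2}$, and
\eqref{eq:bil} gives \eqref{eq:f3}.
\end{proof}

\begin{theorem}\label{thm:hom}
Uniformly in $0<T\le\infty$,
\begin{align}
\|I_T(u,v)\|_E&\ls\|u\|_E\|v\|_E,\label{eq:hom}\\
\|I_T(u,v)\|_{E^0}&\ls\|u\|_E\|v\|_{E^0}+\|u\|_{E^0}\|v\|_E.\label{eq:pers}
\end{align}
\end{theorem}

\begin{proof}
By (U2) we may absorb $\one_{[0,T)}$ into $v$. By symmetry it suffices to
treat the sum of $u_Kv_L$ over $K\le L$, or over $K<L$. Then $P_NF^j=0$ unless
$L\sim\max(K,N)$, so for fixed $K$ and $N$ only a bounded number of $L$
contribute. By Proposition~\ref{prop:three}, the three terms are bounded in
$\ell^2_N$ by constants times
\[
\|a\|_{\ell^2}\Big\|\sum_L\gamma(L,N)^{\frac14}b_L\Big\|_{\ell^2_N},\quad
\|b\|_{\ell^2}\Big\|\sum_K\gamma(K,N)^{\frac14}a_K\Big\|_{\ell^2_N},\quad
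\sum_{K,L}\gamma(K,L)^{\frac12}a_Kb_L.
\]
Schur's test bounds each by $C\|a\|_{\ell^2}\|b\|_{\ell^2}$, which is
\eqref{eq:hom}. In \eqref{eq:pers} there is an additional weight
$N^{1/2}\ls L^{1/2}$, which replaces $b_L$ by $\|v_L\|_U$.
\end{proof}

\subsection{The inhomogeneous estimate}

\begin{theorem}\label{thm:inhom}
Uniformly in $0<T\le1$,
\begin{equation}\label{eq:inhom}
\|I_T(u,u')\|_E\ls\|u\|_T\|u'\|_T.
\end{equation}
\end{theorem}

\begin{proof}
In view of \eqref{eq:hom} it suffices to show, for band-limited $v\in E$ and
$w,w'\in X$ with $\|w\|_X,\|w'\|_X\le1$, that
\begin{equation}\label{eq:two}
\|I_T(w,v)\|_E\ls T^{\frac16}\|v\|_E,\qquad\|I_T(w,w')\|_E\ls T^{\frac13}.
\end{equation}
Choose $\Lambda\sim T^{-1/3}$. Then
\begin{equation}\label{eq:split}
\|P_{\ge\Lambda}w\|_E\ls T^{\frac16},\qquad
\|P_{<8\Lambda}v\|_{E^0}\ls T^{-\frac16}\|v\|_E.
\end{equation}
If $p$ and $q$ have frequencies $|\xi|<8\Lambda$, then \eqref{eq:duh1},
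\eqref{eq:bil} and Schur's test give
\begin{equation}\label{eq:low}
\|I_T(p,q)\|_E\ls(\Lambda T)^{\frac12}\|pq\|_{L^2}
\ls T^{\frac13}\|p\|_{E^0}\|q\|_{E^0}.
\end{equation}
Splitting $w$ and $w'$ at $\Lambda$, we see from \eqref{eq:split} and
\eqref{eq:low} that the first estimate in \eqref{eq:two} implies the second.
In the first, \eqref{eq:hom}, \eqref{eq:split} and \eqref{eq:low} cover
everything except the products $w_Kv_L$ with $K<\Lambda$ and $L\ge8\Lambda$.
For these $N\sim L$.

Absorb $\one_{[0,T)}$ into $v$. By \eqref{eq:duh1} and \eqref{eq:bil},
\[
[w_Kv_L]_N\ls(TKL)^{\frac12}b_L.
\]
On the other hand, split the product as in Proposition~\ref{prop:three}, with
$u=w$ and hence $a_K\le K^{-1/2}$. The definition of $X$ gives
\[
\|w_K-A_Mw_K\|_{L^2}\le\sum_{M'\ge M}\|Q_{M'}w_K\|_{L^2}\le M^{-1},
\]
so $[F^1]_N\ls(KL)^{-1}b_L$ by \eqref{eq:duh3}. Together with \eqref{eq:f2}
and \eqref{eq:f3} this yields
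\[
[w_Kv_L]_N\ls(KL)^{-\frac14}b_L\qquad\text{if }KL\ge1.
\]
Use the first bound for $KL\le T^{-2/3}$ and the second otherwise. Both
geometric series in $K$ sum to $O(T^{1/6})b_L$. Square summation over
$N\sim L$ completes the proof.
\end{proof}

\begin{remark}\label{rem:ext}
Since $\Pi_n\to1$ strongly, the limit
\[
I_T(u,v)=\lim_{n\to\infty}I_T(\Pi_nu,\Pi_nv)
\]
exists in $\Zd$ for $u,v\in E$ and $T\le\infty$, and for $u,v\in E+X$ and
$T\le1$. It satisfies the estimates above. Cutting $[0,T)$ into intervals of
length at most one and translating in time, we see that it is also a bounded
bilinear map from $E+X$ to $\Zd$ for every finite $T$. On $[0,t]$ it depends
only on the restrictions of $u$ and $v$ to $[0,t)$. If in addition
$u,v\in C(\R;H^{1,1})$, it agrees with \eqref{eq:I}, because $H^{1,1}$ is an
algebra. So it is the continuous extension used in \cite{HHK}.
\end{remark}

\section{Proof of the main results}\label{sect:main}
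\noindent
A solution of \eqref{eq:kp} on $(0,T)$ is a function which satisfies
\begin{equation}\label{eq:int}
u=\cL u_0-\tfrac12I_T(u,u)
\end{equation}
on that interval. By Remark~\ref{rem:ext} this notion is compatible with
restriction to subintervals and with time translation.

We use the contraction principle in the following standard form. Let $B$ be a
bilinear map of norm at most $C$ on a Banach space $Y$. If
$\|f\|_Y<(4C)^{-1}$, then $u=f+B(u,u)$ has exactly one solution with
$\|u\|_Y<(2C)^{-1}$. It satisfies $\|u\|_Y\le2\|f\|_Y$ and is an analytic
function of $f$.

\begin{proof}[Proof of Theorems~\ref{thm:global} and \ref{thm:local}]
For the global result take $Y=\Zd$, $B=-\frac12I_\infty$ and $f=\cL u_0$. By
\eqref{eq:lin} and \eqref{eq:hom} we obtain the solution and the analyticity
of $F_+$ if $\delta$ is small.

For the local result take $Y=\Zi$ with the norm $\|\cdot\|_T$ and
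$B=-\frac12I_T$, where $T=\delta^6R^{-6}\le1$. By \eqref{eq:lin}, the map
$\cL$ is bounded from $\Hi=\Hd+L^2$ to $Y$, and
\[
\|\cL u_0\|_T\ls\delta+T^{\frac16}R=2\delta,\qquad u_0\in B_{\delta,R}.
\]
So \eqref{eq:inhom} gives existence and analyticity for small $\delta$,
independently of $R$. Since $I_T$ takes values in $\Zd$, equation
\eqref{eq:int} shows that $u$ lies in $\Zd$ and depends analytically on $u_0$
in the homogeneous norms when $u_0\in\Hd$.

It remains to prove uniqueness. Let $u,u'\in\Zi([0,T])$ be solutions with the
same initial value, where $T<\infty$. Suppose that the maximal interval
$[0,t_0]$ on which they agree has $t_0<T$. After a translation we may take
$t_0=0$. Put $\phi=u(0)\in\Hi$. On $[0,T]$ we have $u=\cL\phi+z$ and
$u'=\cL\phi+z'$, with $z,z'\in\Zd$ vanishing at $t=0$. For
$0<r\le\min(1,T)$ the difference $d=\one_{[0,r)}(z-z')\in E$ satisfies
\[
d=-\tfrac12\one_{[0,r)}I_r\big(2\cL\phi+\one_{[0,r)}(z+z'),d\big).
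\]
Hence, by \eqref{eq:inhom},
\[
\|d\|_E\ls\big(\|\cL\phi\|_r+\|\one_{[0,r)}(z+z')\|_E\big)\|d\|_E.
\]
The second term in the bracket tends to zero as $r\downarrow0$, by (U3). So
does the first, because for every $N$
\[
\|\cL\phi\|_r\ls\|P_{\ge N}\phi\|_{\Hd}+r^{\frac16}\|P_{<N}\phi\|.
\]
Thus $d=0$ for small $r$, which contradicts the choice of $t_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scatter}]
We consider positive times and write $I=I_\infty$. By (U3),
$\Gamma u=\lim_{t\to\infty}\tilde u(t)$ defines a bounded linear map from
$E^s$ to $\dot H^{s,0}$. So $V_+=\Gamma F_+$ exists and is analytic. As
$\Gamma\cL=1$, a function $u\in\Zd$ satisfies \eqref{eq:int} on $\R$, with
$T=\infty$, $u_0=u(0)$ and $\Gamma u=u_+$, if and only if
\begin{equation}\label{eq:wave}
u=\cL u_++\tfrac12(\cL\Gamma-1)I(u,u).
\end{equation}
The contraction principle solves \eqref{eq:wave} for small $u_+$. Then
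$W_+(u_+)=u(0)$ is analytic, and it inverts $V_+$ near the origin by the
uniqueness of small solutions of both equations.

For the last claim, \eqref{eq:hom} and \eqref{eq:pers} show that $I$ is
bounded on $\Zd\cap\dot Z^0$ with respect to the norm
$\|\cdot\|_E+\kappa\|\cdot\|_{E^0}$, uniformly in $\kappa>0$. If $u_0$, or
$u_+$, belongs to $L^2\cap\dot B_\delta$, then both $\cL u_0$, respectively
$\cL u_+$, and the resulting solution are small in this norm once $\kappa$ is
small. Hence $u\in\dot Z^0$, and $\tilde u(t)\to u_+$ in $L^2$. For real data
$u$ is real, and it remains to check that $\|u(t)\|$ is constant for $t\ge0$.

Solve $u^n=\Pi_n(\cL u_0-\frac12I(u^n,u^n))$ by contraction in the same norm.
From
\[
u^n-u=(\Pi_n-1)u-\tfrac12\Pi_nI(u^n+u,u^n-u)
\]
and smallness we get $u^n\to u$ in $\dot Z^0$. Each $u^n$ is real and
band-limited, so for $t>0$
\[
\frac d{dt}\|u^n(t)\|^2=-\int_{\R^2}u^n\,\partial_x\big((u^n)^2\big)\,dx\,dy=0.
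\]
Passing to the limit gives $\|u_+\|=\|u_0\|$.
\end{proof}

\end{document}
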